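# A short proof of the Poincaré–Bendixson theorem for translation lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koropecki and Passeggi proved that a translation line of an orientation-preserving homeomorphism of the sphere either accumulates on a fixed point, or is embedded and spirals towards a rotational attractor. We give a short proof that uses only elementary plane topology and the basic properties of prime ends. The proof also shows that if a translation line is not embedded, then its α-limit and ω-limit sets contain a common fixed point.

## 1. Introduction

Throughout, $f$ is an orientation-preserving homeomorphism of $S^2$ and $\Gamma$ is a *translation line* for $f$ [KP, §2.3]. Thus $\Gamma$ is the image of a continuous injective map $\gamma\colon\mathbb R\to S^2$, parametrized so that
$$f(\gamma(t))=\gamma(t+1).$$
We write $\gamma[a,b]$ for $\gamma([a,b])$, and similarly for other intervals. The limit sets
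$$\omega(\Gamma)=\bigcap_{t}\overline{\gamma[t,\infty)},\qquad \alpha(\Gamma)=\bigcap_{t}\overline{\gamma(-\infty,t]}$$
are invariant continua. The map $\gamma$ is an embedding exactly when $\Gamma$ misses both of them. If $\Gamma$ misses $\omega(\Gamma)$, the *filled ω-limit* $\tilde\omega(\Gamma)$ is the complement of the component of $S^2\setminus\omega(\Gamma)$ that contains $\Gamma$.

An *attractor* is a set $\bigcap_{n\ge0}f^n(W)$, where $W$ is open and $f(\overline W)\subset W$. A non-separating continuum $A$ is a *rotational attractor* if it is an attractor and the prime ends rotation number of $f$ in $S^2\setminus A$ is nonzero in $\mathbb R/\mathbb Z$.

**Theorem** (Koropecki–Passeggi [KP, Theorem A]). *If $\omega(\Gamma)$ contains no fixed point, then $\gamma$ is an embedding and $\tilde\omega(\Gamma)$ is a rotational attractor disjoint from $\Gamma$.*

*Moreover, $\Gamma$ spirals towards $\tilde\omega(\Gamma)$. That is, in the prime end disc of $S^2\setminus\tilde\omega(\Gamma)$, the modulus of $\gamma(t)$ tends to $1$ and its argument tends to $+\infty$ or $-\infty$ as $t\to+\infty$.*

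**The previous proof.** To my knowledge, the proof in [KP] is the only one in the literature. It relies on the following results:

- the Lefschetz–Hopf theorem and the Cartwright–Littlewood fixed point theorem;
- Brouwer theory, including Franks' lemma on disc chains [F];
- the description of attracting and repelling fixed prime ends in [CL, MN];
- modifications of $f$ inside invariant discs, using model maps and a result of [FL].

These are combined with a four-branches lemma and a maximality argument. The proof treats in turn the annulus, the case of nonnegative indices, the embedded case and the general case.

**What is new.** The proof below uses none of these ingredients and quotes no result of [KP]. Its main step is Proposition 3: if a short arc joins $\Gamma$ to $\omega(\Gamma)$ and the line does not return to that arc, then $\omega(\Gamma)$ contains a fixed point. This one statement excludes both self-accumulation and rotation number zero. To prove it, we use the prime ends of a domain bounded by a *backward* limit set, in place of a domain bounded by $\omega(\Gamma)$.

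We also obtain the following statement, which does not appear in [KP]. The Theorem by itself gives a fixed point in each limit set separately.

**Corollary.** *If $\gamma$ is not an embedding, then $\alpha(\Gamma)\cap\omega(\Gamma)$ contains a fixed point.*

**Ideas taken from elsewhere.** Lemma 1 is a variant of the Rotational Attractor Lemma of [KP], and is proved here in full. The nesting argument in Lemma 2 goes back to Cartwright and Littlewood [CL]; see also [OC, §2]. Closing a trajectory with a short arc to obtain a one-way barrier is Bendixson's classical device. Related discrete arguments appear in Oliveira's work on homoclinic points [O] and in the four-branches lemma of [KP].

## 2. Classical facts

Put $K=\omega(\Gamma)$. A set is *free* if it is disjoint from its image under $f$. Every compact free set has a free neighbourhood. We use the Jordan–Schoenflies theorem and its usual consequences: an arc can be straightened, and two paths in a disc with interlaced endpoints on the boundary must meet.

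By an *invariant disc* we mean a component $U$ of the complement of a continuum with more than one point, such that $f(U)=U$. A Riemann map identifies $U$ with the open unit disc $\mathbb D$. It identifies the prime end compactification $\hat U$ with $\overline{\mathbb D}=\mathbb D\cup S^1$. We need three textbook facts; see [M, §17] and [P, Chapter 2].

**(P1)** The map $f|_U$ extends to an orientation-preserving homeomorphism $\hat f$ of $\hat U$.

**(P2)** A path $[0,1)\to U$ that converges in $S^2$ to a point $p\in\partial U$ converges in $\hat U$ to a point $w\in S^1$. Paths with different limits in $\partial U$ have different limits in $S^1$.

Call such a prime end $w$ *accessible*, and put $\pi(w)=p$. Let $\pi$ be the identity on $U$. Then $\pi\hat f=f\pi$ wherever $\pi$ is defined.

**(P3)** (Wolff's length–area lemma.) For every $u\in S^1$ there are radii $r_j\to0$ such that $\pi$ is defined and continuous on each closed arc $c_j=\{v\in\overline{\mathbb D}:|v-u|=r_j\}$, and $\operatorname{diam}\pi(c_j)\to0$.

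The prime ends rotation number is the rotation number of $\hat f|_{S^1}$. It vanishes exactly when $\hat f$ has a fixed point on $S^1$. In that case every orbit on $S^1$ converges to a fixed point.

A *lift* of $\gamma$ to $\hat U$ is a continuous map $\hat\gamma\colon\mathbb R\to\hat U$, with values in the domain of $\pi$, such that
$$\pi\hat\gamma=\gamma,\qquad \hat f(\hat\gamma(t))=\hat\gamma(t+1).$$
A lift is injective, and $\hat\gamma(t)=\gamma(t)$ whenever $\gamma(t)\in U$. Its ω-limit set in $\hat U$, written $\omega(\hat\gamma)$, is compact and invariant. If $\Gamma\subset U$, then $\gamma$ is its own lift.

## 3. Two lemmas in the closed disc

The first lemma deals with nonzero rotation number, and the second with rotation number zero.

**Lemma 1.** *Let $g$ be an orientation-preserving homeomorphism of $\overline{\mathbb D}$ with no fixed point on $S^1$. Let $\eta\colon\mathbb R\to\overline{\mathbb D}$ be continuous and injective, with $g(\eta(t))=\eta(t+1)$ and $|\eta(t)|\to1$ as $t\to+\infty$. Then:*

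*(a) the argument of $\eta(t)$ tends to $+\infty$ or $-\infty$ as $t\to+\infty$;*

*(b) $\eta$ misses $S^1$;*

*(c) $|g^n|\to1$ uniformly on some collar $N=\{1-\varepsilon'\le|v|\le1\}$ as $n\to+\infty$;*

*(d) $\eta(t)\notin N$ for all sufficiently negative $t$.*

*Proof.* Cover $\overline{\mathbb D}\setminus\{0\}$ by $\mathbb R\times[0,1)$ using $(x,y)\mapsto(1-y)e^{2\pi ix}$, and let $T(x,y)=(x+1,y)$. For large $t$, lift $\eta$ to a path $\tilde\eta(t)=(x(t),y(t))$. On a thin strip $\mathbb R\times[0,\varepsilon]$, the map $g$ has a lift $G$ with $G\tilde\eta(t)=\tilde\eta(t+1)$ for large $t$. This lift commutes with $T$ and is injective.

The horizontal displacement of $G$ is periodic in $x$ and does not vanish on $y=0$. By symmetry, assume it is positive there. After shrinking $\varepsilon$ and shifting $t$, we may assume that $G$ increases $x$ by at least some $\delta>0$ throughout the strip, and that $\Sigma=\tilde\eta[0,\infty)$ lies in the strip. Hence $x(t)\to+\infty$, which proves (a).

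If $\eta$ meets $S^1$, there is $s\ge0$ with $y(s+n)=0$ for all integers $n\geq 0$. For large $n$, the arcs $\tilde\eta[s,s+n]$ and $T\tilde\eta[s,s+n]$ have interlaced endpoints on $y=0$, so they meet. This contradicts the injectivity of $\eta$ and proves (b).

Fix $r_0>\max_{0\le t\le1}x(t)$. For $r\ge r_0$ put
$$h(r)=\sup\{y(t):t\ge0,\ x(t)\ge r\}.$$
Then $h(r)\le\varepsilon$, and $h(r)\to0$ as $r\to\infty$. Call a compact path an *$r$-path* if it starts on $y=0$, lies in $x\ge r$, and misses $\Sigma$.

A tail of $\Sigma$ runs from the line $x=r$ to $x=+\infty$ inside $\{x\ge r,\ y\le h(r)\}$. An $r$-path cannot cross this tail, so it lies in $y\le h(r)$. Its image under $G$ is therefore defined. This image misses $G(\Sigma)=\tilde\eta[1,\infty)$ by injectivity, and misses $\tilde\eta[0,1]$ by the choice of $r_0$. So it is an $(r+\delta)$-path.

By (a) and (b), $\Sigma$ misses some rectangle $R=[r_0,r_0+1]\times[0,\varepsilon']$. The vertical sections of $R$ are $r_0$-paths. By induction, $G^n(R)\subset\{y\le h(r_0+n\delta)\}$. Since $R$ projects onto a collar, (c) follows.

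Finally, (b) and (c) show that $g^n(N)$ misses $\eta[0,1]$ for all large $n$. This is (d). ∎

**Lemma 2.** *Let $U$ be an invariant disc such that $\hat f$ has a fixed point on $S^1$, and let $\hat\gamma$ be a lift of $\gamma$ to $\hat U$. Suppose that $\omega(\hat\gamma)$ contains a non-fixed point $w$ with $|\hat f^{-n}(w)|\to1$ as $n\to+\infty$. Then $f$ has a fixed point in $K\cap\partial U$.*

*Proof.* The accumulation points of the backward orbit of $w$ form a nonempty compact invariant subset of $S^1\cap\omega(\hat\gamma)$. This subset contains a fixed point $u$. Take the arcs $c_j$ given by (P3), and let $V_j=\{v\in\overline{\mathbb D}:|v-u|<r_j\}$. Consider only $j$ so large that $\overline{V_j}$ misses $w$ and $\hat\gamma[0,1]$.

We claim that $c_j$ meets $\hat f(c_j)$. Otherwise $V_j$ and $\hat f(V_j)$ are cut off by disjoint crosscuts of the disc. Both contain $u$ and neither contains $\hat\gamma(1)$, so one contains the other.

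- If $\hat f(V_j)\subset V_j$, then $w\in V_j$, because the backward orbit of $w$ enters $V_j$.
- If $\hat f^{-1}(V_j)\subset V_j$, then $\hat\gamma[0,1]$ meets $V_j$, because $\hat\gamma[0,\infty)$ enters $V_j$.

Both are impossible, which proves the claim.

Thus the compact set $\pi(c_j)$ meets its image under $f$. It meets $\partial U$, since $c_j$ ends on $S^1$. It also meets $K$: the path $\hat\gamma$ accumulates at both $u$ and $w$, so it meets $c_j$ at arbitrarily large times. Since $\operatorname{diam}\pi(c_j)\to0$, a subsequence of these sets converges to a point. That point is fixed and lies in $K\cap\partial U$. ∎

## 4. Spurs force fixed points

A *spur* is a free compact arc $\tau$, possibly reduced to a point, that joins some $\gamma(a)$ to a point $z\in K$ and satisfies
$$\tau\cap\gamma[a-1,\infty)=\{\gamma(a)\}.$$
In particular, every point of $\Gamma\cap K$ is a spur.

**Proposition 3.** *If there is a spur, then $K$ contains a fixed point. If the spur is a point, then $K\cap\alpha(\Gamma)$ contains a fixed point.*

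*Proof.* Shift the parameter so that $a=0$. Choose times $t_k>1$ with $t_k\to\infty$ and $\gamma(t_k)\to z$.

**Step 1: closing the line.** Use planar coordinates in which $\gamma[-1,1]$ is a straight segment and $z$ is finite. The points $\gamma(t_k)$ are off this segment. If $z\ne\gamma(0)$, then so is $z$. If $z=\gamma(0)$, pass to a subsequence lying on one side of the segment. In either case, after discarding finitely many terms, the straight segments from $\gamma(t_k)$ to $\gamma(t_{k+1})$ miss $\gamma[-1,1]$ and lie in a free neighbourhood of $\tau$.

Let $B$ be the union of $\tau$ and these segments. Then $B$ is compact, path-connected and free. It meets $\gamma[-1,1]$ only at $\gamma(0)$, and $B\setminus\{\gamma(0)\}$ is connected.

Let $b$ be the first positive time with $\gamma(b)\in B$, so that $b>1$. Choose an arc $\sigma\subset B$ from $\gamma(0)$ to $\gamma(b)$, and put
$$J=\gamma[0,b]\cup\sigma,\qquad X=\gamma[-1,0)\cup f^{-1}(\tau).$$
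Then $J$ is a Jordan curve. The set $X$ is connected and misses $B$. It also misses $\gamma[0,\infty)$, because $\tau$ is a spur. So $X$ misses $J$. Let $\Delta$ be the closed disc bounded by $J$ that is disjoint from $X$.

**Step 2: the past stays outside $\Delta$.** We prove three statements.

*(i) The discs $\Delta$ and $f(\Delta)$ coincide near each point of $\gamma(1,b)$.*

Orient $J$ and $f(J)$ in the direction of $\gamma$. They share the oriented arc $\gamma[1,b]$. Since $f$ preserves orientation, $f(\Delta)$ lies on the same side (left or right) of $f(J)$ as $\Delta$ does of $J$. This gives (i).

*(ii) The set $Y=f(B\setminus\{\gamma(0)\})$ lies in $\operatorname{int}\Delta$. In particular, $f(B)\subset\Delta$.*

The connected set $Y$ misses $\sigma$, because $B$ is free. It misses $\gamma[0,b]=f(\gamma[-1,b-1])$ by the choice of $b$. So if (ii) fails, $Y$ is disjoint from $\Delta$.

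In that case, take a half-disc neighbourhood $H$ of $\gamma(1)$ in $\Delta$ that misses $\gamma[b,b+1]$. The connected set $H\cap\operatorname{int}\Delta$ misses $f(J)=\gamma[1,b+1]\cup f(\sigma)$, and it meets $f(\Delta)$ by (i). Hence $H\subset f(\Delta)$. For small $s>0$ this gives $\gamma(1-s)\in f(\Delta)$, so $\gamma(-s)\in\Delta\cap X$, a contradiction.

*(iii) The sets $X_n=f^{-n}(X)$, $n\ge0$, all miss $\Delta$.*

Each $X_n$ misses $\gamma[0,\infty)$, because $X$ does. Suppose that $X_n$ misses $\Delta$, as is true for $n=0$. Since $f(\sigma)\subset\Delta$, the set $X_{n+1}$ misses $\sigma$. So the connected set $X_n\cup X_{n+1}$ misses $J$, and therefore misses $\Delta$. This proves (iii) by induction.

**Step 3: an invariant disc.** Put
$$L=\bigcap_{m\ge0}\ \overline{\bigcup_{n\ge m}X_n}.$$
This is a decreasing intersection of continua, so it is a continuum. It is invariant, and it misses $\operatorname{int}\Delta$ by (iii). It contains $\alpha(\Gamma)$, with equality if $\tau$ is a point. It also contains every accumulation point of the backward orbit of $z$, so it meets $K$.

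It suffices to find a fixed point in $K\cap L$. If $L$ is a single point, we are done. Otherwise let $U$ be the component of $S^2\setminus L$ that contains $\operatorname{int}\Delta$. By (i), $f(U)$ meets $U$. So $U$ is an invariant disc, and $\partial U\subset L$.

**Step 4: lifting the line.** The line $\Gamma$ may touch $\partial U$, so we lift it from the side of $\Delta$. By Schoenflies, any sequence in $\operatorname{int}\Delta$ converging to a point $p\in J$ lies along a path in $\operatorname{int}\Delta$ converging to $p$. By (P2), the sequence converges in $\hat U$; this is trivial if $p\in U$. Interleaving two sequences shows that the limit depends only on $p$. Hence the inclusion $\operatorname{int}\Delta\subset U$ extends to a continuous map $\iota\colon\Delta\to\hat U$ with $\pi\iota=\mathrm{id}$.

By (i), we have $\hat f(\iota\gamma(t))=\iota\gamma(t+1)$ for $0<t<b-1$. By continuity this also holds for $t=0$. Therefore
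$$\hat\gamma(t+n)=\hat f^{\,n}(\iota\gamma(t)),\qquad 0\le t\le1,\quad n\in\mathbb Z,$$
defines a lift of $\gamma$.

Let $w=\iota(f(z))$. This point is not fixed, because $z$ lies in the free set $\tau$. By (ii), the points $\gamma(t_k+1)$ lie in $\operatorname{int}\Delta$, so
$$\hat\gamma(t_k+1)=\iota\gamma(t_k+1)\longrightarrow w.$$
Thus $w\in\omega(\hat\gamma)$. In backward time, both $\gamma$ and the orbit of $z$ accumulate only on $L$, which misses $U$. Hence
$$\lim_{t\to-\infty}|\hat\gamma(t)|=1,\qquad \lim_{n\to+\infty}|\hat f^{-n}(w)|=1.$$
In particular, the compact invariant set $\omega(\hat\gamma)$ meets $S^1$.

Suppose that $\hat f$ had no fixed point on $S^1$. Lemma 1(d), applied to $g=\hat f^{-1}$ and $\eta(t)=\hat\gamma(-t)$, would then show that $\omega(\hat\gamma)$ misses $S^1$. So $\hat f$ has a fixed point on $S^1$, and Lemma 2 gives a fixed point of $f$ in $K\cap\partial U\subset K\cap L$. ∎

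*Proof of the Corollary.* If $\Gamma$ meets $\omega(\Gamma)$, apply Proposition 3 to a point of the intersection. If $\Gamma$ meets $\alpha(\Gamma)$, do the same for $f^{-1}$ and $t\mapsto\gamma(-t)$. ∎

## 5. Proof of the Theorem

Assume that $K$ contains no fixed point. Being invariant, $K$ has more than one point. By Proposition 3 there is no spur, so $\Gamma\cap K=\emptyset$.

Let $U$ be the component of $S^2\setminus K$ that contains $\Gamma$. It is an invariant disc, and $A=S^2\setminus U=\tilde\omega(\Gamma)$ is a non-separating invariant continuum disjoint from $\Gamma$. The map $\gamma$ is its own lift $\hat\gamma$ to $\hat U$, and $\omega(\hat\gamma)\subset S^1$.

**The rotation number is nonzero.** Take a free round disc that is centred at a point of $K$ and misses $\gamma[0,1]$. It contains a point $\gamma(t)$ with $t>1$. Follow the radius from this point towards the centre until it first meets $K$, at a point $z$. This gives a free arc $\lambda$ with $\lambda\setminus\{z\}\subset U$. By (P2), it ends in $\hat U$ at a prime end $w$. This prime end is not fixed, since $\pi(w)=z$ is not fixed.

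Suppose that $\hat f$ has a fixed point on $S^1$. Then Lemma 2 shows that $w\notin\omega(\hat\gamma)$. So the compact arc $(\lambda\setminus\{z\})\cup\{w\}$ in $\hat U$ misses $\omega(\hat\gamma)$, and the set $\{t\ge0:\gamma(t)\in\lambda\}$ is compact. Travelling along $\lambda$ towards $z$, there is therefore a last point $\gamma(a)$ belonging to $\gamma[0,\infty)$, and $a>1$. The subarc of $\lambda$ from $\gamma(a)$ to $z$ is a spur, a contradiction.

So $\hat f$ has no fixed point on $S^1$, and Lemma 1 applies to $\hat f$ and $\hat\gamma$. Part (a) says that $\Gamma$ spirals towards $A$. Let $N$ be the collar from part (c), and let $d$ denote the distance to $A$ in $S^2$. Then $M=A\cup(N\cap U)$ is a compact neighbourhood of $A$. Its iterates $f^n(M)$ eventually miss each compact subset of $U$, so $d\circ f^n\to0$ uniformly on $M$.

**The line is embedded.** By Lemma 1(d), the invariant set $\alpha(\Gamma)$ misses $\operatorname{int}M$. Every point of $\Gamma$ has a forward iterate in $\operatorname{int}M$. So $\Gamma$ misses $\alpha(\Gamma)$ as well as $\omega(\Gamma)$.

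**The set $A$ is an attractor.** This is the standard passage from uniform attraction to a trapping region. By uniform convergence, the function
$$\ell(p)=\max_{n\ge0}\,(2-2^{-n})\,d(f^n(p))$$
is well defined and continuous on $M$. It vanishes on $A$ and dominates both $d$ and $d\circ f$. It satisfies $\ell(f(p))<\ell(p)$ whenever $p,f(p)\in M\setminus A$.

Choose $c>0$ with $\{d\le c\}\subset\operatorname{int}M$. Then $W=\{p\in M:\ell(p)<c\}$ is open, $f(\overline W)\subset W$, and $\bigcap_{n\ge0}f^n(W)=A$. Hence $A$ is a rotational attractor. ∎
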